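\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{natbib}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bC{\mathbf{C}}\def\bD{\mathbf{D}}
\def\bE{\mathbf{E}}\def\bF{\mathbf{F}}\def\bG{\mathbf{G}}\def\bI{\mathbf{I}}
\def\bP{\mathbf{P}}\def\bR{\mathbf{R}}\def\bW{\mathbf{W}}\def\bX{\mathbf{X}}
\def\bZ{\mathbf{Z}}\def\bb{\mathbf{b}}\def\be{\mathbf{e}}\def\bff{\mathbf{f}}
\def\bg{\mathbf{g}}\def\bh{\mathbf{h}}\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}
\def\bx{\mathbf{x}}\def\by{\mathbf{y}}\def\bz{\mathbf{z}}
\def\bone{\mathbf{1}}\def\bzero{\mathbf{0}}
\def\bLambda{\boldsymbol{\Lambda}}\def\bGamma{\boldsymbol{\Gamma}}
\def\bPhi{\boldsymbol{\Phi}}\def\bSigma{\boldsymbol{\Sigma}}
\def\biota{\boldsymbol{\iota}}\def\beps{\boldsymbol{\varepsilon}}
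\def\cK{\mathcal{K}}\def\cS{\mathcal{S}}
\newcommand{\loc}[1]{\langle #1\rangle}
\newcommand{\CD}{\stackrel{d}{\longrightarrow}}
\newcommand{\CP}{\stackrel{p}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{defn}{Definition}

\title{Sharp Factor-Strength Conditions for Fixed-Target Inference\\ with Principal Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an approximate factor model, the principal component (PC) estimator targets the factors and loadings that share its normalization. Asymptotic normality around these fixed targets is known when the weakest signal eigenvalue grows faster than $\sqrt N$. We determine how far this requirement can be lowered. The errors may be serially and cross-sectionally dependent, nonlinear and nonstationary, and four moments suffice. The $k$th estimated factor is asymptotically normal whenever $\max\{N,T\}/(T\sqrt{\lambda_k})\to0$, where $\lambda_k$ is its own signal eigenvalue. For $N\asymp T$ this only says that $\lambda_k$ diverges, however slowly. We give corresponding conditions for the loadings and the common component, and prove that no estimator can relax any of the three over our class of models. We also show that the usual moment conditions on the errors cannot replace our dependence condition: under them alone, the $\sqrt N$ threshold is exact.
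\end{abstract}

\section{Introduction}

Confidence intervals for PC factors and loadings rest on the theory of \citet{Bai2003}, in which every signal eigenvalue is proportional to the number of series. Many factors of empirical interest are weaker than this, and the errors in economic panels are usually correlated over both time and units. This paper finds the weakest signal for which the usual normal approximations survive such errors.

\subsection{Factor model and estimator}

We observe the $T\times N$ matrix
\begin{equation}\label{model}
\bX=\bC^*+\bE,\qquad \bC^*=\bF^*\bB^{*\prime},
\end{equation}
where $\bC^*=(c^*_{t,i})$ has fixed rank $r$ and $N,T\to\infty$. Let $\lambda_1>\dots>\lambda_r>0$ be the nonzero eigenvalues of $T^{-1}\bC^*\bC^{*\prime}$ and put $\bLambda=\diag(\lambda_1,\dots,\lambda_r)$. Up to column signs, the singular value decomposition gives exactly one factorization
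\[
\bC^*=\bF^0\bB^{0\prime},\qquad T^{-1}\bF^{0\prime}\bF^0=\bI_r,\qquad \bB^{0\prime}\bB^0=\bLambda .
\]
\citet{JUY}, henceforth JUY, call $(\bF^0,\bB^0)$ the \emph{pseudo-true} parameter. It does not depend on $\bE$. We write $\bff_t^0,\bb_i^0,\be_t$ for the rows of $\bF^0,\bB^0,\bE$, taken as column vectors, and $\bF_k^0,\bB_k^0,\bE_i$ for their columns.

Let $\hat\lambda_k$ be the $k$th largest eigenvalue of $T^{-1}\bX\bX'$. The PC estimator takes $\hat\bF_k$ to be an associated eigenvector of length $\sqrt T$, signed so that $\hat\bF_k'\bF_k^0\ge0$. It then sets $\hat\bB=T^{-1}\bX'\hat\bF$ and $\hat\bC=\hat\bF\hat\bB'$. Throughout, $\|\cdot\|$ is the Euclidean or spectral norm, and
\[
n=\max\{N,T\},\qquad \rho_k=\frac{n}{T\lambda_k}.
\]

\subsection{Problem statement: How weak can the factors be?}

Suppose $\lambda_k\asymp N^{\alpha_k}$. Theorem 4 of JUY gives asymptotic normality of $\hat\bff_t-\bff_t^0$ and of $\hat\bb_i-\bb_i^0$ under, respectively,
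\begin{align}
&\alpha_r>1/2\quad\text{and}\quad N^{3/2-\alpha_r}/T\to0,\label{juyF}\\
&\sqrt T/N^{\alpha_r}\to0\quad\text{and}\quad N^{1-\alpha_r}/\sqrt T\to0.\label{juyB}
\end{align}
For $N\asymp T$, both reduce to $\alpha_r>1/2$. Consistency needs only $\alpha_r>0$, and it fails for bounded eigenvalues \citep{Onatski2012}. We ask whether fixed-target inference is possible in between, and under which conditions on the errors.

\subsection{Contributions}

First, we prove the expansion
\[
\hat f_{t,k}-f^0_{t,k}=\lambda_k^{-1}\bB_k^{0\prime}\be_t+O_p(\rho_k)
\]
and its analogues for the loadings and the common component (Theorem \ref{thm:exp}). Consequently, \eqref{juyF} is replaced by
\[
\alpha_k>0\quad\text{and}\quad N^{1-\alpha_k/2}/T\to0 .
\]
If the loadings near unit $i$ have size $\beta$, then \eqref{juyB} is replaced by $\sqrt T\beta\rho_k\to0$ (Theorem \ref{thm:clt}). These conditions contain no logarithms. They involve only the strength of the factor being estimated, so the other factors may be much stronger or too weak to detect.

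Second, the conditions are necessary in a worst-case sense. When one of them fails, there are two admissible models that the data cannot distinguish, and no estimator is asymptotically normal around the target in both (Theorem \ref{thm:lower}).

Third, we use a summability condition on the dependence of the errors, and some condition beyond those of JUY is unavoidable. For $N=T$ and every $\alpha\le1/2$, we construct errors that meet their moment conditions but make their limit theorem for the factors fail (Theorem \ref{thm:counter}).

\subsection{Relation to recent weak-factor PCA theory}

For this comparison take $N\asymp T$, $\lambda_k\asymp N^\alpha$, and $\beta=N^{(\alpha'-1)/2}$. The closest work is \citet{ChoiYuan}, who center at a data-dependent rotation and improve on the range $\alpha>1/2$ of \citet{BaiNg2023}. For independent errors they obtain $\alpha>0$ for the factors and $\alpha>\alpha'/2$ for the loadings. With both serial and cross-sectional dependence they need $\alpha>1/3$ and $\alpha>\max\{1/3,\alpha'/2\}$; see Table 1 of their arXiv version. We obtain the independent-error thresholds under two-way dependence, and for fixed targets. Their dependence assumptions and ours are not nested.

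\citet{FanEtAl2024} reach polylogarithmic signal strength around a data-dependent rotation. Their errors are sub-Gaussian and serially independent, and they leave serial dependence open. \citet{LyuYuan} study a weighted PCA that includes the PC estimator. Their row-wise bounds allow two-way dependence of separable sub-Gaussian form, and involve logarithmic factors and the strongest eigenvalue. \citet{LiaoEtAl} treat an overestimated number of factors under serial independence. \citet{Zhu2019} gives minimax lower bounds for an entry of $\bC^*$ with i.i.d.\ errors, whereas our lower bounds come from the unknown error covariance.

Our proof uses several known ideas. Neumann series for eigenvector entries appear in \citet{Eldridge2018} and \citet{Cape2019}. We decouple by deleting part of the noise, as in leave-one-out analysis \citep{Abbe2020} and the leave-neighbor-out method of \citet{ChoiYuan}. Splitting a dependent array into locally dependent terms is familiar from Stein's method \citep{BKR1989}. The new step is Lemma \ref{lem:power}. There the cost of a deletion is bounded by quantities of the same type with a lower power of the noise, which closes an induction with geometric constants.

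\subsection{Organization}

Section \ref{sec:model} states the assumptions and verifies the dependence condition in examples. Section \ref{sec:normal} gives the expansions and limit theorems, Section \ref{sec:sharp} shows that they are sharp, and Section \ref{sec:con} concludes. All proofs are in the Supplementary Material that follows the references.

\section{Weak Factor Models}\label{sec:model}

We describe dependence by writing each row of the error matrix as a sum of terms, each driven by finitely many independent innovations.

\begin{defn}\label{def:dep}
A random $p\times q$ matrix $\bZ$ with $p,q\le n$ has \emph{summably dependent rows} with constant $M\ge1$ if the following holds. There are independent random elements $(\xi_j)_{j\in\cS}$, with $\cS\supset\{1,\dots,p\}$ countable, and countably many \emph{terms} $\gamma$. Each term has a row index $a_\gamma$, a finite set $J_\gamma\subset\cS$ containing $a_\gamma$, a size $\delta_\gamma>0$, and a mean-zero vector $\bz_\gamma\in\mathbb R^q$ that is a function of $(\xi_j)_{j\in J_\gamma}$. They satisfy:
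\begin{itemize}
\item[(D1)] row $a$ of $\bZ$ equals $\sum_{\gamma:\,a_\gamma=a}\bz_\gamma'$;
\item[(D2)] $\|\E[\bz_\gamma\bz_\gamma']\|\le\delta_\gamma^2$ and $\E(\|\bz_\gamma\|-\delta_\gamma\sqrt n)_+^2\le\delta_\gamma^2$;
\item[(D3)] $\sum_{\gamma:\,j\in J_\gamma}|J_\gamma|\,\delta_\gamma\le M$ for every $j\in\cS$.
\end{itemize}
\end{defn}

Given the first part of (D2), the second follows from
\begin{equation}\label{varcond}
\Var(\|\bz_\gamma\|^2)\le n\delta_\gamma^4 .
\end{equation}
Indeed, $\E\|\bz_\gamma\|^2\le n\delta_\gamma^2$, so $(\|\bz_\gamma\|-\delta_\gamma\sqrt n)_+\le\big|\|\bz_\gamma\|^2-\E\|\bz_\gamma\|^2\big|/(\delta_\gamma\sqrt n)$.

The terms define a notion of neighborhood. For bounded $w:\cS\to[0,\infty)$ and for $\bx\in\mathbb R^p$, extended by zero to $\cS$, put
\[
(\cK w)_j=\sum_{\gamma:\,j\in J_\gamma}\delta_\gamma\sum_{l\in J_\gamma}w_l,
\qquad
\loc{\bx}=\sum_{m\ge0}(2M)^{-m}\cK^m|\bx| ,
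\]
where $|\bx|$ is taken entrywise. We call $\loc{\bx}_a$ the \emph{local size} of $\bx$ at $a$. By (D3), it is a weighted sum of the $|x_l|$ with total weight at most $2$. Also $|\bx|\le\loc\bx$ and $\cK\loc\bx\le2M\loc\bx$. If the rows are independent and $J_\gamma=\{a_\gamma\}$, then $\loc\bx_a\le2|x_a|$.

\begin{ass}[Idiosyncratic errors]\label{ass:err}
(i) $\|\bE\|^2=O_p(n)$.
(ii) Conditionally on $(\bF^*,\bB^*)$, $\bE$ has summably dependent rows.
(iii) Conditionally on $(\bF^*,\bB^*)$, $\bE'$ has summably dependent rows.
In (ii) and (iii), the $a_\gamma,J_\gamma,\delta_\gamma$ are nonrandom and $M$ does not depend on $N$ and $T$.
\end{ass}

Part (i) is Assumption 2(vi) of JUY. Part (ii) restricts serial dependence and is used for the factors. Part (iii) restricts cross-sectional dependence and is used for the loadings. The next result covers standard linear models and near-epoch dependent fields \citep{JenishPrucha}.

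\begin{prop}\label{prop:ex}
Let the innovations $\varepsilon$ below be mutually independent and independent of $(\bF^*,\bB^*)$.

(i) Let $\be_t=\sum_{\tau\in\mathbb Z}\bA_{t\tau}\beps_\tau$ with nonrandom $\bA_{t\tau}$, where the entries of $\beps_\tau$ have mean zero and uniformly bounded fourth moments. If $\sum_\tau\|\bA_{t\tau}\|$ and $\sum_t\|\bA_{t\tau}\|$ are uniformly bounded, Assumption \ref{ass:err}(ii) holds. If $|(\bA_{t\tau})_{ij}|\le\phi_{t\tau}\psi_{ij}$, where $(\phi_{t\tau})$ and $(\psi_{ij})$ have uniformly bounded row and column sums, then both (ii) and (iii) of that assumption hold.

(ii) Let the units occupy distinct sites $\omega_i\in\mathbb Z^d$. Let $\mathcal F^h_{t,i}$ be generated by the $\varepsilon_{\tau,\omega}$ with $|\tau-t|\le h$ and $\|\omega-\omega_i\|_\infty\le h$. Suppose that, uniformly in $t,i$ and $h\ge1$,
\[
\E e_{t,i}=0,\qquad \|e_{t,i}\|_{L^4}\le C,\qquad
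\big\|e_{t,i}-\E[e_{t,i}\mid\mathcal F^h_{t,i}]\big\|_{L^4}\le Ch^{-\theta}
\]
for some $\theta>2d+1/2$. Then all of Assumption \ref{ass:err} holds.
\end{prop}

\begin{ass}[Signal strength of factor $k$]\label{ass:sig}
We have $\lambda_k=O_p(N)$, $\rho_k\CP0$, and
\[
\max_{\ell\ne k}\frac{\lambda_k\vee\lambda_\ell}{|\lambda_k-\lambda_\ell|}=O_p(1).
\]
In addition, $\max_t\E\|\bff_t^0\|=O(1)$.
\end{ass}

For $\lambda_k\asymp N^{\alpha_k}$, the requirement $\rho_k\to0$ reads $\alpha_k>0$ and $N^{1-\alpha_k}/T\to0$. With $k=r$ this is the consistency condition of JUY. We do not require polynomial growth.

\section{Asymptotic Normality}\label{sec:normal}

The key estimate bounds a single entry of a power of the noise matrix.

\begin{lem}\label{lem:power}
Let $\bZ$ have summably dependent rows with constant $M$. For $L\ge\sqrt n$, put $\Omega=\{\|\bZ\|\le L\}$ and $\|Y\|_\Omega=(\E[\|Y\|^21_\Omega])^{1/2}$. With $C_0=32M^2$, for all nonrandom unit vectors $\bu,\bv$, all rows $a$ and all $m\ge0$,
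\begin{align*}
\big\|[(\bZ\bZ')^m\bZ\bv]_a\big\|_\Omega&\le C_0^{m+1}L^{2m},\\
\big\|[(\bZ\bZ')^m\bu]_a\big\|_\Omega&\le C_0^{m+1}L^{2m}\big(\loc\bu_a+L^{-1}\big).
\end{align*}
\end{lem}

The first bound gains a factor of order $L$ over the operator norm bound, for every $m$. Because the constants are geometric, the whole Neumann series can be summed without losing a logarithm.

Define the local size of the loadings at unit $i$ by
\[
\bar b_{i,k}=\sum_{\ell=1}^r\min\Big\{1,\sqrt{\lambda_k/\lambda_\ell}\Big\}\,\loc{\bB_\ell^0}_i ,
\]
where $\loc\cdot$ refers to the terms of $\bE'$. If $\max_j\E\|\bb_j^0\|=O(\beta)$, then $\bar b_{i,k}=O_p(\beta)$.

\begin{thm}\label{thm:exp}
Suppose that Assumptions \ref{ass:err}(i) and \ref{ass:sig} hold.

(i) Under Assumption \ref{ass:err}(ii),
\[
\hat f_{t,k}-f^0_{t,k}=\lambda_k^{-1}\bB_k^{0\prime}\be_t+O_p(\rho_k).
\]

(ii) Under Assumption \ref{ass:err}(iii),
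\[
\hat b_{i,k}-b^0_{i,k}=T^{-1}\bF_k^{0\prime}\bE_i+O_p\big(\sqrt{\rho_k/T}+\rho_k\bar b_{i,k}\big).
\]

(iii) Under both, and with Assumption \ref{ass:sig} for every $k$,
\[
\hat c_{t,i}-c^*_{t,i}=\bb_i^{0\prime}\bLambda^{-1}\bB^{0\prime}\be_t+T^{-1}\bff_t^{0\prime}\bF^{0\prime}\bE_i+O_p\big(\sqrt{\rho_r/T}+\rho_r\bar b_{i,r}\big).
\]
In each case $\hat\lambda_k/\lambda_k=1+O_p(\rho_k)$.
\end{thm}

The leading terms are linear in the errors. Like JUY, we assume that they are asymptotically normal.

\begin{ass}[CLT]\label{ass:clt}
For the given $t$ and $i$, the conditional law of $(\bLambda^{-1/2}\bB^{0\prime}\be_t,\;T^{-1/2}\bF^{0\prime}\bE_i)$ given $(\bF^*,\bB^*)$ converges weakly, in probability, to $N(\bzero,\diag(\bGamma_t,\bPhi_i))$. Here $\bGamma_t$ and $\bPhi_i$ are nonrandom and positive definite.
\end{ass}

The joint, conditional form is needed only for the common component. Put
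\[
\sigma_{t,i}^2=\bb_i^{0\prime}\bLambda^{-1/2}\bGamma_t\bLambda^{-1/2}\bb_i^0+T^{-1}\bff_t^{0\prime}\bPhi_i\bff_t^0 .
\]

\begin{thm}\label{thm:clt}
Suppose that Assumption \ref{ass:clt} and the assumptions of the corresponding part of Theorem \ref{thm:exp} hold.

(i) If $\sqrt{\lambda_k}\,\rho_k\CP0$, then $\sqrt{\lambda_k}(\hat f_{t,k}-f^0_{t,k})\CD N(0,(\bGamma_t)_{kk})$.

(ii) If $\sqrt T\rho_k\bar b_{i,k}\CP0$, then $\sqrt T(\hat b_{i,k}-b^0_{i,k})\CD N(0,(\bPhi_i)_{kk})$.

(iii) If $\rho_r\bar b_{i,r}/\sigma_{t,i}\CP0$ and $1/(\sqrt T\sigma_{t,i})=O_p(1)$, then $(\hat c_{t,i}-c^*_{t,i})/\sigma_{t,i}\CD N(0,1)$.

The limits in (i) and in (ii) hold jointly over all $k$ that meet the conditions. If every $k$ does, then $\bLambda^{1/2}(\hat\bff_t-\bff_t^0)\CD N(\bzero,\bGamma_t)$ and $\sqrt T(\hat\bb_i-\bb_i^0)\CD N(\bzero,\bPhi_i)$, respectively.
\end{thm}

Consider $N\asymp T$. The condition in (i) is then just $\lambda_k\to\infty$. If the loadings are evenly spread, so that $|b^0_{j,\ell}|\le C\sqrt{\lambda_\ell/N}$, then $\bar b_{i,k}=O(\sqrt{\lambda_k/N})$. In that case the rate conditions in all three parts hold as soon as $\lambda_r\to\infty$.

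For general $N$ and $T$, bounded loadings and $k=r$, the condition in (ii) follows from \eqref{juyB}. The first condition in (iii) follows from the one in (i) with $k=r$ whenever $\bar b_{i,r}=O_p(\sqrt{\lambda_r}\,\sigma_{t,i})$. This holds if the errors are cross-sectionally independent. It also holds if the loadings are bounded and $b^0_{i,r}$ is bounded away from zero.

\section{Sharpness of the Conditions}\label{sec:sharp}

\subsection{Lower bounds for arbitrary estimators}

Fix nonrandom sequences $\lambda\le N$ and $\sqrt{\lambda/N}\le\beta\le1$ such that $\rho=n/(T\lambda)\to0$. Let $\mathcal M(\lambda,\beta)$ be the class of model sequences with $r\le2$ that satisfy Assumptions \ref{ass:err}--\ref{ass:clt} for every $k$ and for $t=i=1$, in which each $\lambda_k/\lambda$ has a positive finite probability limit and $\max_i\E\|\bb_i^0\|^4=O(\beta^4)$. For each target $\mu$, the table gives the scale $\varsigma$ of the leading term in Theorem \ref{thm:exp} and the order $\Delta$ of the remainder that has to be negligible.
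\[
\begin{array}{c|ccc}
\mu & f^0_{1,1} & b^0_{1,1} & c^*_{1,1}\\ \hline
\varsigma & \lambda^{-1/2} & T^{-1/2} & (\beta^2/\lambda+1/T)^{1/2}\\
\Delta & \rho & \beta\rho & \beta\rho
\end{array}
\]
By Theorem \ref{thm:clt}, the PC estimator is asymptotically normal around $\mu$ if $\Delta/\varsigma\to0$. For the last column this refers to models with $\sigma_{1,1}\asymp\varsigma$, which include those used below.

\begin{thm}\label{thm:lower}
For any of the three targets, suppose that $\Delta/\varsigma\not\to0$. Then, along a subsequence, $\mathcal M(\lambda,\beta)$ contains two models with the following property. There is no estimator $\tilde\mu=\tilde\mu(\bX)$ for which $(\tilde\mu-\mu)/\varsigma$ converges to a centered normal law under both. This remains true if the sign of $\tilde\mu$ may be chosen using the true parameter. In both models the errors are Gaussian and independent of the signal.
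\end{thm}

Taking $\beta=1$ shows that \eqref{juyB} cannot be weakened, by any bias correction, if the loadings are only known to be bounded. Condition \eqref{juyF} can be weakened, exactly as far as Theorem \ref{thm:clt}(i).

\subsection{Moment conditions are not enough}

One might hope to prove Theorem \ref{thm:clt}(i) from Assumptions 1--5 of JUY alone.\footnote{We read their Assumption 2(v) with divisor $N^2T$. With the printed divisor $NT$, its left side is of order $N$ even for i.i.d.\ errors.} This is impossible.

\begin{thm}\label{thm:counter}
For every $\alpha\in(0,1/2]$ there is a one-factor model with $N=T$ and $\lambda_1=N^\alpha$ that satisfies Assumptions 1--5 of JUY, whose errors are uncorrelated and marginally $N(0,1)$, and in which
\[
\sqrt{\lambda_1}(\hat f_{1,1}-f^0_{1,1})=\zeta+(1+o_p(1))N^{1/2-\alpha},\qquad \zeta\sim N(0,1).
\]
In particular, $\hat f_{1,1}$ is inconsistent if $\alpha\le1/3$.
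\end{thm}

Such a failure can affect only a vanishing fraction of dates. Lemma \ref{lem:align}(iii) shows that the expansion in Theorem \ref{thm:exp}(i) holds in mean square over $t$ under the conditions of JUY. The role of Assumption \ref{ass:err}(ii) is to give it at every prescribed date.

\section{Conclusion}\label{sec:con}

Under summable two-way dependence, the PC estimator supports normal inference on its fixed targets in exactly the range where any estimator can do so throughout the class. For the factors with $N\asymp T$, this range contains every diverging signal eigenvalue.

The lower bounds use error covariances that are summable but otherwise unknown. They do not exclude bias correction when more is known, such as the pattern of zero covariances. We have also not studied the estimation of $\bGamma_t$ and $\bPhi_i$ for very weak factors.

\newpage
\appendix
\numberwithin{equation}{section}
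\numberwithin{lem}{section}
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Proofs of the Main Results}

Let $\biota_a$ denote the $a$th coordinate vector. For terms $\gamma,\eta$, write $\eta\sim\gamma$ if $J_\eta\cap J_\gamma\ne\emptyset$. Otherwise $\bz_\eta$ and $\bz_\gamma$ are independent. By (D3) and $a_\gamma\in J_\gamma$,
\begin{equation}\label{deg}
\sum_{\eta\sim\gamma}\delta_\eta\le M|J_\gamma|,\qquad \sum_{\gamma:\,a_\gamma=a}|J_\gamma|\delta_\gamma\le M .
\end{equation}
In particular, the series in (D1) converges absolutely almost surely.

Write $\bC^*=\sum_\ell s_\ell\bu_\ell\bv_\ell'$, where $s_\ell=\sqrt{T\lambda_\ell}$, $\bu_\ell=\bF_\ell^0/\sqrt T$ and $\bv_\ell=\bB^0_\ell/\sqrt{\lambda_\ell}$. For the factor $k$ under study, put $s=s_k$ and $\rho=\rho_k=n/s^2$. Let $\hat s=(T\hat\lambda_k)^{1/2}$, $\hat\bu=\hat\bF_k/\sqrt T$ and $\hat\bv=\hat\bB_k/\hat\lambda_k^{1/2}$, and set
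\[
x_\ell=\bu_\ell'\hat\bu,\qquad y_\ell=\bv_\ell'\hat\bv,\qquad \pi_\ell=s_\ell/(s\vee s_\ell).
\]
The singular vector equations for $\bX$ are
\begin{equation}\label{sv}
\hat s\hat\bu=\sum_\ell s_\ell y_\ell\bu_\ell+\bE\hat\bv,\qquad
\hat s\hat\bv=\sum_\ell s_\ell x_\ell\bv_\ell+\bE'\hat\bu .
\end{equation}

\subsection{Proof of Proposition \ref{prop:ex}}

(i) Use one term for each $(t,\tau)$ with $\bA_{t\tau}\neq\bzero$. Take $J=\{t,\tau\}$, $\bz=\bA_{t\tau}\beps_\tau$ and $\delta=C\|\bA_{t\tau}\|$. Independence and bounded fourth moments give
\[
\Var(\|\bA\beps_\tau\|^2)\le C\|\bA'\bA\|_{\rm F}^2\le Cn\|\bA\|^4
\]
for any $\bA$ with at most $n$ rows. So \eqref{varcond} and (D2) hold, and (D3) is the assumed summability. Under the entrywise bound, the Schur test gives $\|\bA_{t\tau}\|\le C\phi_{t\tau}$. Exchanging time and units gives the claim for $\bE'$.

(ii) For $h=1,2,4,\dots$, let $\bE^{(h)}$ have entries $\E[e_{t,i}\mid\mathcal F^h_{t,i}]-\E[e_{t,i}\mid\mathcal F^{h/2}_{t,i}]$, with the second term omitted when $h=1$. Then $\bE=\sum_h\bE^{(h)}$. The entries of $\bE^{(h)}$ have mean zero and $L^4$ norm $O(h^{-\theta})$. Two entries are independent if their dates or sites are more than $2h$ apart.

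Take row $t$ of $\bE^{(h)}$ as a term, with $\xi_\tau=(\varepsilon_{\tau,\omega})_\omega$ and $J=\{t-h,\dots,t+h\}$. Its covariance matrix has absolute row sums $O(h^{d-2\theta})$, and its squared norm has variance $O(Nh^{d-4\theta})$. Thus $\delta=Ch^{d/2-\theta}$ satisfies (D2). The sum in (D3) is at most $C\sum_hh^{2+d/2-\theta}$.

For the columns, take $\xi_\omega=(\varepsilon_{\tau,\omega})_\tau$ and label the site $\omega_i$ by $i$. Now $|J|=O(h^d)$ and $\delta=Ch^{1/2-\theta}$, so the sum in (D3) is at most $C\sum_hh^{2d+1/2-\theta}$. Both dyadic sums are finite because $\theta>2d+1/2\ge2+d/2$.

Finally, split $\bE^{(h)}$ according to the residue of $(t,\omega_i)$ modulo $2h+1$. This gives $(2h+1)^{1+d}$ matrices with independent mean-zero entries. For such a matrix, \citet{Latala} proves
\[
\E\|\bA\|\le C\Big\{\max_t\Big(\sum_i\E a_{ti}^2\Big)^{1/2}+\max_i\Big(\sum_t\E a_{ti}^2\Big)^{1/2}+\Big(\sum_{t,i}\E a_{ti}^4\Big)^{1/4}\Big\}.
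\]
Hence $\E\|\bE\|\le C\sqrt n\sum_hh^{1+d-\theta}=O(\sqrt n)$. \qed

\subsection{Proof of Lemma \ref{lem:power}}

Let $(\bx,\by)$ be either $(\bzero,\bv)$ or $(L\bu,\bzero)$. Define
\[
\bg_0=\by,\quad \bh_0=L^{-1}(\bZ\bg_0+\bx),\qquad
\bg_m=L^{-1}\bZ'\bh_{m-1},\quad \bh_m=L^{-1}\bZ\bg_m\quad(m\ge1).
\]
Then $L^{2m+1}\bh_m=(\bZ\bZ')^m(\bZ\by+\bx)$, and on $\Omega$ all $\bg_m,\bh_m$ have norm at most one. Put $w=1+\loc\bx$ on $\cS$ and $w(J)=\sum_{j\in J}w_j$. Then $w(J)\ge|J|$ and $\cK w\le2Mw$.

Let $c_m$ be the smallest number $\ge1$ such that
\[
\|\bz_\gamma'\bg_m\|_\Omega\le c_m\delta_\gamma w(J_\gamma)\quad\text{for all }\gamma .
\]
By (D2), $c_m$ is finite and $c_0=1$. Summing over the terms in row $a$ gives
\begin{equation}\label{hbound}
L\|h_{m,a}\|_\Omega\le|x_a|+c_m(\cK w)_a\le3Mc_mw_a .
\end{equation}
It therefore suffices to prove $c_m\le4(32M^2)^m$.

\medskip\noindent\emph{Step 1: Deleting the neighbors of a term.}
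Split every term as $\bz_\eta=\bar\bz_\eta+\check\bz_\eta$, where $\bar\bz_\eta=\bz_\eta\min\{1,\delta_\eta\sqrt n/\|\bz_\eta\|\}$. By (D2), for nonrandom $\bg$,
\begin{equation}\label{split}
\|\bar\bz_\eta\|\le\delta_\eta\sqrt n,\qquad \E(\bar\bz_\eta'\bg)^2\le\delta_\eta^2\|\bg\|^2,\qquad \E\|\check\bz_\eta\|^2\le\delta_\eta^2 .
\end{equation}
Fix $\gamma$, write $J=J_\gamma$, and put
\[
\bD=\sum_{\eta\sim\gamma}\biota_{a_\eta}\bz_\eta',\qquad \bZ^\circ=\bZ-\bD .
\]
The matrix $\bZ^\circ$ is a function of $(\xi_j)_{j\notin J}$, so it is independent of $\bz_\gamma$. With $\kappa=4M$ and $\Omega^\circ=\{\|\bZ^\circ\|\le\kappa L\}$, we claim that
\begin{equation}\label{bad}
P(\Omega\setminus\Omega^\circ)\le2|J|^2/n .
\end{equation}

Write $\bD=\bar\bD+\check\bD$ according to the split. By \eqref{deg} and \eqref{split}, $\E\|\check\bD\|^2\le M^2|J|^2$. Next,
\[
\bar\bD\bar\bD'=\sum_{\eta,\eta'\sim\gamma}(\bar\bz_\eta'\bar\bz_{\eta'})\,\biota_{a_\eta}\biota_{a_{\eta'}}'=\bG_1+\bG_2 ,
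\]
where $\bG_1$ collects the pairs with $\eta\sim\eta'$. The matrix $\bG_1$ is symmetric, and its $a$th absolute row sum is at most
\[
n\sum_{\eta:\,a_\eta=a}\delta_\eta\sum_{\eta'\sim\eta}\delta_{\eta'}\le nM^2 .
\]
So $\|\bG_1\|\le nM^2$.

Each pair in $\bG_2$ is independent, so $\E(\bar\bz_\eta'\bar\bz_{\eta'})^2\le n\delta_\eta^2\delta_{\eta'}^2$. Put $t_a=\sum_{\eta\sim\gamma,\,a_\eta=a}\delta_\eta$. Then $t_a\le M$ and $\sum_at_a\le M|J|$. Minkowski's inequality, applied to each entry, gives
\[
\E\|\bG_2\|_{\rm F}^2\le n\Big(\sum_at_a^2\Big)^2\le nM^4|J|^2 .
\]
By Markov's inequality, $\|\check\bD\|\le M\sqrt n$ and $\|\bG_2\|\le M^2n$ outside an event of probability at most $2|J|^2/n$. When both hold, $\|\bD\|\le(1+\sqrt2)M\sqrt n\le3ML$. This proves \eqref{bad}.

\medskip\noindent\emph{Step 2: The cost of the deletion.}
Define $\bg_m^\circ,\bh_m^\circ$ as above with $\bZ^\circ$ in place of $\bZ$. Then $\bg_0^\circ=\bg_0$, and $\|\bg_m^\circ\|\le\kappa^{2m}$ on $\Omega^\circ$. For $l\ge0$,
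\begin{align*}
L(\bg_{l+1}-\bg_{l+1}^\circ)&=\bD'\bh_l+\bZ^{\circ\prime}(\bh_l-\bh_l^\circ),\\
L(\bh_l-\bh_l^\circ)&=\bD\bg_l+\bZ^\circ(\bg_l-\bg_l^\circ).
\end{align*}
Iterating, on $\Omega^\circ$ we have
\begin{equation}\label{tele}
L\|\bg_m-\bg_m^\circ\|\le\sum_{l<m}\kappa^{2(m-1-l)}\big(\|\bD'\bh_l\|+\kappa\|\bD\bg_l\|\big).
\end{equation}
In this bound $\bD$ acts only on the original vectors, which the constants $c_l$ control. Since
\[
\sum_{\eta\sim\gamma}\delta_\eta w(J_\eta)\le\sum_{j\in J}(\cK w)_j\le2Mw(J),
\]
the definition of $c_l$ gives
\[
\|\bD\bg_l\|_\Omega\le\sum_{\eta\sim\gamma}\|\bz_\eta'\bg_l\|_\Omega\le2Mc_lw(J).
\]
On $\Omega$ we also have $\|\bD'\bh_l\|\le\sum_{\eta\sim\gamma}(\delta_\eta L|h_{l,a_\eta}|+\|\check\bz_\eta\|)$. By \eqref{hbound} and \eqref{split},
\[
\|\bD'\bh_l\|_\Omega\le\sum_{\eta\sim\gamma}\delta_\eta(3Mc_lw_{a_\eta}+1)\le8M^2c_lw(J).
\]
As $8M^2+2M\kappa=\kappa^2$, inequality \eqref{tele} yields
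\begin{equation}\label{cost}
L\big\|(\bg_m-\bg_m^\circ)1_{\Omega^\circ}\big\|_\Omega\le w(J)\sum_{l<m}\kappa^{2(m-l)}c_l .
\end{equation}

\medskip\noindent\emph{Step 3: The recursion.}
On $\Omega$,
\[
|\bz_\gamma'\bg_m|\le\|\check\bz_\gamma\|+\delta_\gamma\sqrt n\,1_{\Omega\setminus\Omega^\circ}+|\bar\bz_\gamma'\bg_m^\circ|1_{\Omega^\circ}+\delta_\gamma L\|\bg_m-\bg_m^\circ\|1_{\Omega^\circ}.
\]
By \eqref{split} and \eqref{bad}, the first two terms have $L^2$ norms at most $\delta_\gamma$ and $\sqrt2\,\delta_\gamma|J|$. The third has $L^2$ norm at most $\delta_\gamma\kappa^{2m}$, because $\bg_m^\circ1_{\Omega^\circ}$ is independent of $\bar\bz_\gamma$. The fourth is bounded by \eqref{cost}. Since $\gamma$ was arbitrary,
\[
\kappa^{-2m}c_m\le4+\sum_{l<m}\kappa^{-2l}c_l .
\]
Induction gives $\kappa^{-2m}c_m\le4\cdot2^m$, that is, $c_m\le4(32M^2)^m$. \qed

\subsection{Proof of Theorem \ref{thm:exp}}

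By Lemma \ref{lem:bilinear}, applied conditionally on the signal, either of Assumptions \ref{ass:err}(ii) and \ref{ass:err}(iii) gives $\bu_\ell'\bE\bv_{\ell'}=O_p(1)$. So Lemma \ref{lem:align} applies, and it gives the statement on $\hat\lambda_k$.

(i) Substitute the second equation of \eqref{sv} into the first. On the event $\|\bE\|<\hat s$, whose probability tends to one,
\begin{equation}\label{neumann}
\hat s\hat\bu=\sum_{m\ge0}\hat s^{-2m}(\bE\bE')^m\sum_\ell\Big(s_\ell y_\ell\bu_\ell+\frac{s_\ell x_\ell}{\hat s}\bE\bv_\ell\Big).
\end{equation}
By Lemma \ref{lem:align}, the coefficients satisfy
\begin{equation}\label{coef}
s_\ell y_\ell=s\{1_{\ell=k}+O_p(\rho\pi_\ell)\},\qquad s_\ell x_\ell/\hat s=1_{\ell=k}+O_p(\rho\pi_\ell).
\end{equation}

Fix $K\ge1$ and apply Lemma \ref{lem:power} conditionally on the signal, with $L=K\sqrt n$. On the signal-measurable event $\{8C_0K^2\rho\le1\}$,
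\[
\E\Big[1_\Omega\sum_{m\ge1}(4/s^2)^m\big|[(\bE\bE')^m\bu_\ell]_t\big|\;\Big|\;\bF^*,\bB^*\Big]
\le8C_0^2K^2\rho\,\big(\loc{\bu_\ell}_t+n^{-1/2}\big).
\]
With $\bE\bv_\ell$ in place of $\bu_\ell$, the bound is $8C_0^2K^2\rho$. The probability of $\Omega$ is asymptotically close to one for large $K$. The events $\{8C_0K^2\rho\le1\}$ and $\{\hat s\ge s/2\}$ have probability tending to one. Markov's inequality therefore gives
\begin{align*}
\sum_{m\ge1}\hat s^{-2m}\big|[(\bE\bE')^m\bu_\ell]_t\big|&=O_p\big(\rho\loc{\bu_\ell}_t+\rho n^{-1/2}\big),\\
\sum_{m\ge1}\hat s^{-2m}\big|[(\bE\bE')^m\bE\bv_\ell]_t\big|&=O_p(\rho).
\end{align*}
The case $m=0$ of Lemma \ref{lem:power} gives $\be_t'\bv_\ell=O_p(1)$. Insert these bounds and \eqref{coef} into \eqref{neumann}, and use $s\rho/\sqrt n=\sqrt\rho$. We obtain
\begin{equation}\label{master}
\hat s\hat u_t-s\,u_{t,k}=\be_t'\bv_k+O_p\Big(\sqrt\rho+s\rho\sum_\ell\pi_\ell\loc{\bu_\ell}_t\Big).
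\end{equation}

The weights in $\loc\cdot$ are nonrandom, so Assumption \ref{ass:sig} gives $\loc{\bu_\ell}_t=O_p(T^{-1/2})$. Also $\hat s/s=1+O_p(\rho)$ and $s/\sqrt T=\sqrt{\lambda_k}$. Hence
\[
\sqrt{\lambda_k}(\hat f_{t,k}-f^0_{t,k})=s(\hat u_t-u_{t,k})=\be_t'\bv_k+O_p\big(\sqrt\rho+\sqrt{\lambda_k}\rho\big).
\]
Since $\lambda_k\rho=n/T\ge1$, we have $\sqrt\rho\le\sqrt{\lambda_k}\rho$, and (i) follows.

(ii) The derivation of \eqref{master} is symmetric under transposition. Thus
\[
\hat s\hat v_i-s\,v_{i,k}=\bE_i'\bu_k+O_p\Big(\sqrt\rho+s\rho\sum_\ell\pi_\ell\loc{\bv_\ell}_i\Big).
\]
The left side is $\sqrt T(\hat b_{i,k}-b^0_{i,k})$, and $s\sum_\ell\pi_\ell\loc{\bv_\ell}_i=\sqrt T\,\bar b_{i,k}$.

(iii) Write
\[
\hat c_{t,i}-c^*_{t,i}=\sum_k\big\{(\hat f_{t,k}-f^0_{t,k})b^0_{i,k}+\hat f_{t,k}(\hat b_{i,k}-b^0_{i,k})\big\}.
\]
By (i) and $\lambda_k^{-1}\le\rho_k$, we have $\hat f_{t,k}=f^0_{t,k}+O_p(\sqrt{\rho_k})=O_p(1)$. Also $T^{-1}\bF_k^{0\prime}\bE_i=O_p(T^{-1/2})$. Finally,
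\[
\rho_k|b^0_{i,k}|\le\rho_k\bar b_{i,k}\le\rho_k\sqrt{\lambda_k/\lambda_r}\,\bar b_{i,r}\le\rho_r\bar b_{i,r}.
\]
Substituting (i) and (ii) gives (iii). \qed

\subsection{Proof of Theorem \ref{thm:clt}}

Under the stated conditions, each remainder in Theorem \ref{thm:exp} is $o_p(1)$ after normalization. Parts (i) and (ii), and their joint versions, follow from Assumption \ref{ass:clt}. In (iii), the normalized leading term is a linear combination of the vector in Assumption \ref{ass:clt}. Its coefficients are functions of the signal and give it variance one under the limit law. Weak convergence to a nondegenerate normal law is uniform over half-spaces, so this term converges to $N(0,1)$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We use a two-point argument. Pass to a subsequence on which $\Delta\ge c\varsigma$ for some $c>0$. We construct models $P_0,P_1$ and nonrandom $\mu_0<\mu_1$ such that:
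\begin{itemize}
\item the laws of $\bX$ under $P_0$ and $P_1$ are at total variation distance $o(1)$;
\item $\mu=\mu_j+o_p(\Delta)$ under $P_j$;
\item $\mu_1-\mu_0\asymp\Delta$ and $\mu_0/\Delta\to\infty$.
\end{itemize}
Suppose $(\tilde\mu-\mu)/\varsigma$ has a centered normal limit under both, and let $\bar\mu=(\mu_0+\mu_1)/2$. Then $\liminf P_0(\tilde\mu<\bar\mu)>1/2$ and $\liminf P_1(\tilde\mu>\bar\mu)>1/2$. This contradicts the first property. Since $\mu_0/\varsigma\to\infty$, the same argument applies to $|\tilde\mu|$, which covers any choice of sign.

Each construction uses an error covariance $\bSigma$ for which the absolute row sums of $\bSigma-\bI$ are at most $1/2$. By the binomial series, $\bSigma^{1/2}$ then has absolute row and column sums at most $2$. So Assumption \ref{ass:err} follows from Proposition \ref{prop:ex}(i) and the norm bound for Gaussian matrices. Note that $\lambda\ge1/\rho\to\infty$.

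\medskip\noindent\emph{Factors and common component.}
Here $\sqrt\lambda\rho\ge c$, so eventually $n=N$. Let $r=1$ and $\epsilon=\rho/8$. Under $P_j$, the factor is $\bF_{(j)}=\bone+j\epsilon\biota_1$. Unit $1$ has loading $\beta$ and errors $N(\bzero,\bI_T)$. Independently, each unit $i\ge2$ has loading $N(0,\lambda/N)$ and errors $N(\bzero,\bSigma_j)$, where
\[
\bSigma_j=\bI_T+(\lambda/N)\big(\bF_{(0)}\bF_{(0)}'-\bF_{(j)}\bF_{(j)}'\big).
\]
The absolute row sums of $\bSigma_1-\bI$ are at most $3\epsilon T\lambda/N=3/8$. Columns $2,\dots,N$ of $\bX$ have the same law in both models. The means of column $1$ differ by $\beta\epsilon\to0$ in one coordinate, so the total variation distance tends to zero. We have $\lambda_1/\lambda\CP1$ and
\[
f^0_{1,1}=1+j\epsilon+O(\epsilon/T),\qquad c^*_{1,1}=\beta(1+j\epsilon).
\]
These give the required $\mu_j$ for both targets.

\medskip\noindent\emph{Loadings, when $N/T$ is bounded along a further subsequence.}
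Here $\Delta\asymp\beta/\lambda$. Let $r=1$ with i.i.d.\ $N(0,1)$ factors. Put $m=\lfloor\lambda/\beta^2\rfloor\le N$ and $\epsilon=\beta/(8\lambda)$. Under $P_j$, the loading vector $\bB_{(j)}$ has first entry $\mu_j=\beta/\sqrt\lambda+j\epsilon$, entries $2,\dots,m$ equal to $\beta$, and zeros elsewhere. The rows of $\bE$ are i.i.d.\ $N(\bzero,\bSigma_j)$ with
\[
\bSigma_j=\bI_N+\bB_{(0)}\bB_{(0)}'-\bB_{(j)}\bB_{(j)}' .
\]
The absolute row sums of $\bSigma_1-\bI$ are at most $\epsilon(m+2)\beta\le1/2$, and $\|\bSigma_1-\bI\|\to0$. The law of $\bX$ is the same in both models. We have $\lambda_1/\lambda\CP1$ and
\[
b^0_{1,1}=\mu_j\{1+O_p(T^{-1/2})\}=\mu_j+o_p(T^{-1/2})=\mu_j+o_p(\Delta).
\]

\medskip\noindent\emph{Loadings, when $N/T\to\infty$.}
Let $r=2$, and let $\bF$ have rows $\sqrt2(\cos(2\pi t/T),\sin(2\pi t/T))$, so that $\bF'\bF=T\bI_2$. Put $\bLambda_*=\diag(2\lambda,\lambda)$, and let $\bR_j$ be the counterclockwise rotation through $\phi_j=j\rho/8$. Under $P_j$, the factors are $\bF\bR_j$. Unit $1$ has loading $\beta\bR_j'(1,1)'$ and errors $N(\bzero,\bI_T)$. Independently, each unit $i\ge2$ has loading $N(\bzero,\bLambda_*/N)$ and errors $N(\bzero,\bSigma_j)$, where
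\[
\bSigma_j=\bI_T+N^{-1}\bF(\bLambda_*-\bR_j\bLambda_*\bR_j')\bF' .
\]
Since $\|\bLambda_*-\bR_1\bLambda_*\bR_1'\|=\lambda\sin\phi_1$, the absolute row sums of $\bSigma_1-\bI$ are at most $2T\lambda\phi_1/N=1/4$. The law of $\bX$ is again the same in both models.

The loading matrix satisfies $\bB^{*\prime}\bB^*=\bLambda_*+O_p(\lambda N^{-1/2}+1)$. Its eigenvector matrix, which is the rotation to the pseudo-true parameter, is therefore $\bI_2+O_p(N^{-1/2}+\lambda^{-1})$. Hence
\[
b^0_{1,1}=\beta(\cos\phi_j+\sin\phi_j)+O_p(\beta N^{-1/2}+\beta/\lambda).
\]
The remainder is $o_p(\Delta)$, because $\beta N^{-1/2}=o(T^{-1/2})$ and $\beta/\lambda=\Delta T/N$. The two leading terms differ by $(1+o(1))\beta\rho/8$.

\medskip
In all three constructions, Assumption \ref{ass:sig} and the bound on $\E\|\bb_i^0\|^4$ are immediate. Given the signal, the vector in Assumption \ref{ass:clt} at $t=i=1$ is Gaussian, and its covariance matrix tends in probability to the identity. So all the models belong to $\mathcal M(\lambda,\beta)$. \qed

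\subsection{Proof of Theorem \ref{thm:counter}}

Let $N=T$, $\lambda=N^\alpha$, $\bu=\bv=N^{-1/2}\bone$ and $\bC^*=s\bu\bv'$ with $s^2=N\lambda$. Then $\rho=1/\lambda$. Let rows $2,\dots,T$ of $\bE$ form a matrix $\bW$ of i.i.d.\ $N(0,1)$ entries. With $\zeta\sim N(0,1)$ independent of $\bW$, define the first row by
\[
\bP=\bI-\bv\bv',\qquad \bg=\bW\bv,\qquad \bh=\bP\bW'\bg/\|\bg\|,\qquad \be_1=\zeta\bv+\bh .
\]

\medskip\noindent\emph{The assumptions of JUY.}
Since $\bW\bP$ and $\bg$ are independent, $\bh\sim N(\bzero,\bP)$ and $\be_1\sim N(\bzero,\bI_N)$. The vector $\be_1$ is unchanged when $\bW$ changes sign, so all entries of $\bE$ are uncorrelated. Every condition that involves only the signal, covariances or marginal moments therefore holds as it does for i.i.d.\ errors. Also $\|\bE\|\le\|\bW\|+\|\be_1\|=O_p(\sqrt N)$. Their Assumption 5 holds because $\bv'\be_t\sim N(0,1)$ and the first row is negligible in $T^{-1/2}\sum_te_{t,i}$.

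It remains to check their Assumptions 2(v), 4(iv) and 4(v), which here read
\begin{gather*}
\sum_{t,\tau}\sum_{i,j}|\Cov(e_{t,i}e_{t,j},e_{\tau,i}e_{\tau,j})|=O(N^2T),\\
\Var\Big(\sum_te_{t,i}\bv'\be_t\Big)=O(T),\qquad
\Var\Big(\sum_\tau\be_\tau'\be_t\Big)=O(NT).
\end{gather*}
In the first sum, only pairs with $t=\tau$, $t=1$ or $\tau=1$ contribute, and each contributes $O(N^2)$. In the second, and in the third for $t\ge2$, the part involving only $\bW$ has the stated variance. The single term involving $\be_1$ has second moment $O(1)$ and $O(N^2)$, respectively.

For $t=1$, the third sum equals $\|\be_1\|^2+\zeta\bone'\bg+\bone'\bW\bh$. The first two terms have variance $O(N)$. The vector $\bg/\|\bg\|$ is uniform on the sphere and independent of $\bW\bP\bW'$, so
\begin{equation}\label{Wh}
\E(\bone'\bW\bh)^2=\frac{\E\|\bW\bP\bW'\bone\|^2}{T-1}\le\E\|\bW\|^4=O(N^2).
\end{equation}

\medskip\noindent\emph{The bias.}
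We have $\Var(\bu'\bE\bv)=1$, so Lemma \ref{lem:align} applies. It gives $y=\bv'\hat\bv=1+O_p(\rho)$, $\hat s/s=1+O_p(\rho)$ and $\|\bP\hat\bv\|=O_p(\sqrt\rho)$. The first coordinate of the first equation in \eqref{sv} is $\hat s\hat u_1=syT^{-1/2}+\zeta y+\bh'\hat\bv$. Hence
\begin{equation}\label{ce}
\sqrt\lambda(\hat f_{1,1}-f^0_{1,1})=\zeta+(1+o_p(1))\,\bh'\hat\bv+o_p(1).
\end{equation}
Since $\bh'\bv=0$, the two equations in \eqref{sv} give
\[
\hat s^2\,\bh'\hat\bv=sy\,\bu'\bE\bh+y\,(\bE\bh)'\bE\bv+(\bE\bh)'\bE\bP\hat\bv .
\]
By \eqref{Wh}, $\bu'\bE\bh=T^{-1/2}(\|\bh\|^2+\bone'\bW\bh)=O_p(\sqrt N)$, so the first term is $O_p(N\sqrt\lambda)=o_p(N^{3/2})$. The third term is at most $\|\bE\|^2\|\bh\|\|\bP\hat\bv\|=o_p(N^{3/2})$ in absolute value. For the second,
\[
(\bE\bh)'\bE\bv=\|\bh\|^2(\zeta+\|\bg\|)=(1+o_p(1))N^{3/2}.
\]
Thus $\bh'\hat\bv=(1+o_p(1))N^{1/2-\alpha}$, and \eqref{ce} gives the claim. \qed

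\section{Related Lemmas and their Proofs}

\begin{lem}\label{lem:bilinear}
If $\bZ$ has summably dependent rows with constant $M$, then $\E(\bu'\bZ\bv)^2\le M^2$ for all nonrandom unit vectors $\bu,\bv$.
\end{lem}

\begin{proof}
The terms have mean zero, so only pairs $\eta\sim\gamma$ contribute. By (D2), the inequality $2|u_au_{a'}|\le u_a^2+u_{a'}^2$, and \eqref{deg},
\[
\E(\bu'\bZ\bv)^2\le\sum_\gamma\sum_{\eta\sim\gamma}|u_{a_\gamma}u_{a_\eta}|\delta_\gamma\delta_\eta
\le M\sum_\gamma u_{a_\gamma}^2|J_\gamma|\delta_\gamma\le M^2. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:align}
Suppose that Assumptions \ref{ass:err}(i) and \ref{ass:sig} hold and that $\bu_\ell'\bE\bv_{\ell'}=O_p(1)$ for all $\ell,\ell'$. Then:

(i) $|x_\ell|+|y_\ell|=O_p(s\rho/(s\vee s_\ell))$ for $\ell\ne k$;

(ii) $x_k$, $y_k$ and $\hat s/s$ are all $1+O_p(\rho)$;

(iii) $T^{-1/2}\|\hat\bF_k-\bF_k^0-\lambda_k^{-1}\bE\bB_k^0\|=O_p(\rho)$.
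\end{lem}

\begin{proof}
Weyl's inequality gives $|\hat s-s|\le\|\bE\|=o_p(s)$. Let $\hat\bu_\perp$ and $\hat\bv_\perp$ be the components of $\hat\bu$ and $\hat\bv$ orthogonal to all $\bu_\ell$ and all $\bv_\ell$, respectively. By \eqref{sv}, both have norm at most $\|\bE\|/\hat s=O_p(\sqrt\rho)$. Therefore
\[
\bu_\ell'\bE\hat\bv=\sum_{\ell'}y_{\ell'}\bu_\ell'\bE\bv_{\ell'}+\bu_\ell'\bE\hat\bv_\perp=O_p(1+n/s)=O_p(s\rho),
\]
where we used $s^2=O_p(NT)=O_p(n^2)$. The same bound holds for $\bv_\ell'\bE'\hat\bu$. Project the equations in \eqref{sv} on $\bu_\ell$ and $\bv_\ell$, then add and subtract them. This gives
\begin{equation}\label{pm}
(\hat s-s_\ell)(x_\ell+y_\ell)=O_p(s\rho),\qquad(\hat s+s_\ell)(x_\ell-y_\ell)=O_p(s\rho).
\end{equation}
For $\ell\ne k$, the separation in Assumption \ref{ass:sig} gives $(s\vee s_\ell)/|\hat s-s_\ell|=O_p(1)$, and (i) follows.

Next, $1-x_k^2=\sum_{\ell\ne k}x_\ell^2+\|\hat\bu_\perp\|^2=O_p(\rho)$. The sign convention $x_k\ge0$ gives $x_k=1+O_p(\rho)$. With $\ell=k$, the second relation in \eqref{pm} gives $y_k=1+O_p(\rho)$, and the first then gives $\hat s-s=O_p(s\rho)$. This proves (ii).

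Finally, by \eqref{sv},
\[
\hat s\hat\bu-s\bu_k-\bE\bv_k=\sum_\ell(s_\ell y_\ell-s1_{\ell=k})\bu_\ell+\bE(\hat\bv-\bv_k).
\]
We have $\|\hat\bv-\bv_k\|^2=2(1-y_k)=O_p(\rho)$, so the right side has norm $O_p(s\rho)$ by (i) and (ii). Dividing by $s$ and using $\hat s/s=1+O_p(\rho)$ gives (iii).
\end{proof}

\end{document}
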